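# A one-game proof of the Halpern–Pass equivalence between secure computation and universal implementation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Halpern and Pass showed that weak precise secure computation is equivalent to strong universal implementation of a mediator in games with costly computation. We give a one-page proof from the definitions. One direction uses a single fixed speedup, and the other uses a single game. The proof also shows that one of the two clauses defining strong implementation implies the other. One constant in the 2008 statement is false as printed. We give a counterexample and prove the optimal replacement.

## 1. Previous work and what is new

The main theorem of Halpern and Pass [HP08, Theorem 4.2] concerns a protocol and a mediator that compute the same functionality. Under hypotheses recalled in Section 2, it asserts the following.

**(I)** If the protocol is a weak precise secure computation with statistical error $\varepsilon$, then it is a strong universal implementation of the mediator with error $\varepsilon$.

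**(II)** If it is a strong universal implementation with error $\varepsilon$, then it is a weak precise secure computation with every error $\varepsilon'>\varepsilon$. One may take $\varepsilon'=\varepsilon$ when optimal simulators exist.

Strong implementation has two clauses. The *honest clause* preserves the optimality of honest play. The *abort clause* preserves the optimality of doing nothing.

Precise simulation is due to Micali and Pass [MP06], and the weak order of quantifiers to Dwork, Naor, Reingold and Stockmeyer [DNRS03]. The equivalence also appears in the later versions [HP10, HP11]. Ciobotaru [C11] proves a related equivalence between different notions. The only proof of (I) and (II) that I know is that of Halpern and Pass. My comparisons and corrections refer to [HP08, Appendix B], and I have not checked them against the later versions.

I keep three ideas from that proof: a utility can serve as a distinguisher, a distinguisher can serve as a utility, and doing nothing can be paid the value of the best simulator. The following points are new.

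1. **One speedup proves (I).** The original proof builds a speedup from the adversary and its simulator, then compares costs in three cases. Our speedup depends on neither machine. One pointwise inequality then handles both clauses.

2. **One game proves (II).** The original proof builds two games, one for each clause. The second requires a modified distinguisher and a modified ideal experiment. We use one game, which yields one inequality with two free functions. Making each function constant in turn finishes the proof. Our game is also visibly monotone in cost, as required, whereas the two original games need not be monotone as written.

3. **The honest clause is redundant.** Our proof of (II) uses only the abort clause. It follows that the abort clause implies the honest clause with the same error.

4. **A sharp correction.** In (I), the abort clause can fail with error $\varepsilon$. It holds with error $\varepsilon+\delta$, where $\delta\le\varepsilon$ is the simulation error for the adversary that does nothing. The resulting bound $2\varepsilon$ is optimal.

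Thus I prove (II) and the honest clause of (I) with the printed errors. I prove the abort clause of (I) with the printed error when $\delta=0$, and with the optimal factor 2 in general. No lemma of [HP08] is used.

## 2. Definitions

Let $f$ be an $m$-party functionality and $\mathcal F$ the trusted mediator for $f$. As in the ideal execution of [HP08], $\mathcal F$ replaces a missing or malformed input by $0^n$. Let $\vec M$ be a protocol that computes $f$ over secure channels, and let $\mathcal Z$ be a family of nonempty coalitions.

Each notion below is required for every input length $n$ and every $Z\in\mathcal Z$. We therefore fix $n$ and $Z$, and write $\varepsilon=\varepsilon(n)\ge0$ and $p(c)=p(n,c)$.

### Executions

An *input* is a pair $s=(\vec x,z)$, where $\vec x\in(\{0,1\}^n)^m$ and $z=(z_i)_{i\in Z}$ is the coalition's auxiliary input. A *prior* is a distribution on inputs.

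A *machine* is a probabilistic interactive Turing machine that controls $Z$ and halts almost surely. It can read $x_i;z_i$ for $i\in Z$, it chooses these players' actions, and it has a separate output tape of its own. Its *view* consists of the input, messages and coins that it has read. Three machines have names:

- $M$ runs the protocol honestly for the members of $Z$.
- $\Lambda$ sends their inputs to $\mathcal F$ and plays the replies. It writes nothing on its own tape.
- $\bot$ does nothing. Its actions, own output and view are the empty string $\lambda$.

The complexity function of $Z$ assigns a *cost* $C(A,v)\in\mathbb N$ to each machine $A$ and string $v$. The cost is zero exactly when $A=\bot$. Every other coalition has a complexity function too.

Given a prior, there are two experiments.

- In the **real execution** of $A$, each player $i\notin Z$ runs the protocol on $x_i$. We record the input $s$, the action profile $a$, and the view $v$ of $A$. Expectation is written $\mathbb E^{\rm re}_A$.
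- In the **ideal execution** of $S$, each player $i\notin Z$ sends $x_i$ to $\mathcal F$ and plays the reply. We record $s$, $a$, the string $w$ on the own tape of $S$, and the cost $k$ of $S$ on its view. Expectation is written $\mathbb E^{\rm id}_S$.

### Hypotheses

**Acceptability.** Honest play has the same constant cost $c_0$ in both executions, for every player and coalition.

**Output invariance.** There is a distinguished player $j\in Z$. Write $a\oplus v$ for the profile $a$ with $a_j$ replaced by the pair $a_j;v$. Pairs are nonempty and uniquely decodable. Two modifications of a machine are available, and neither changes its views, messages or costs:

- For $A\ne\bot$, the machine $A^\sharp$ appends its view $v$ to the action of $j$, turning $a$ into $a\oplus v$.
- The machine $S^\flat$ acts like $S$, except that it turns a profile $a\oplus v$ into $a$ and outputs $v$ on its own tape.

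**Precision.** The function $p$ is homogeneous, meaning $p(0)=0$. It is nondecreasing, and $k\le p(k)$ for every value $k$ of the complexity functions.

The last two properties are tacit in [HP08]. Its second game is monotone in positive costs only if $p$ is well ordered in this way, and its speedup leaves most costs unchanged. Proposition 3 shows that the theorem is false without either property.

### Security

A *test* is any function $\varphi(s,a,v)\in[0,1]$. Given an adversary $A$, a prior and a test, define

$$
\operatorname{score}(S)=\mathbb E^{\rm id}_S\big[\varphi(s,a,w)\,\mathbf 1\{k\le p(C(A,w))\}\big].
$$

The protocol is **$\varepsilon$-secure** if, for every $A$, prior and test, some machine $S$ satisfies

$$
\mathbb E^{\rm re}_A\,\varphi(s,a,v)\le \operatorname{score}(S)+\varepsilon. \tag{1}
$$

This is weak precise security [HP08, Definition A.4]. There the distinguisher also receives a bit saying whether the precision bound holds, and the bit is always 1 in the real execution. Our $\varphi$ is its acceptance probability when the bit is 1. Accepting when the bit is 0 only helps the simulator, so the two formulations are equivalent.

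### Games

We use the class $\mathcal G^{\vec C}$ of [HP08]. A game draws a type profile $t=(x_1;z_1,\dots,x_m;z_m,t_N)$, where $t_N$ is nature's type. All machines are available. Each coalition has a utility in $[0,1]$ that depends on types, actions and costs, and is nonincreasing in the coalition's own cost.

Executions depend on $t$ only through $s$, and the players outside $Z$ always have cost $c_0$. Hence the payoffs $U^{\rm re}(A)$ and $U^{\rm id}(S)$ of $Z$ are the expectations, at the machine's cost $c$, of

$$
u(s,a,c)=\mathbb E\big[u_Z(t,a,(c,c_0,\dots,c_0))\mid s\big].
$$

Conversely, any prior and any $u(s,a,c)\in[0,1]$ that is nonincreasing in $c$ define a game. Leave the remaining parts of the types empty, give $Z$ utility $u$ regardless of the others' costs, and give every other coalition utility 0.

A *speedup* replaces each complexity function $C$ by a complexity function $C'$ with $C'\le C\le p\circ C'$. A machine is a *robust best response* if it maximizes the ideal payoff of $Z$ under every speedup. The two clauses are:

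- **Honest clause $\mathrm H(\varepsilon)$.** In every game where $\Lambda$ is a robust best response, $U^{\rm re}(A)\le U^{\rm re}(M)+\varepsilon$ for all $A$.
- **Abort clause $\mathrm{Ab}(\varepsilon)$.** In every game where $\bot$ is a robust best response, $U^{\rm re}(A)\le U^{\rm re}(\bot)+\varepsilon$ for all $A$.

The protocol is a **strong universal implementation with error $\varepsilon$** if both hold [HP08, Definitions 3.1 and 3.2]. The original definition quantifies over all subfamilies of $\mathcal Z$, which is equivalent to treating each $Z$ separately. It also requires honest play to give the same action distribution in both executions. This is automatic, since $\vec M$ and $\mathcal F$ both compute $f$.

### The abort error

Define

$$
\delta=\sup\big(\mathbb E^{\rm re}_\bot\, g-\mathbb E^{\rm id}_\bot\, g\big)
=\sup\big(\mathbb E^{\rm id}_\bot\, g-\mathbb E^{\rm re}_\bot\, g\big),
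$$

where the suprema range over all priors and all functions $g(s,a)\in[0,1]$. They agree because $g$ can be replaced by $1-g$.

## 3. The theorem and its proof

**Theorem 1.** Under the hypotheses of Section 2:

**(a)** If the protocol is $\varepsilon$-secure, then $\delta\le\varepsilon$, and both $\mathrm H(\varepsilon)$ and $\mathrm{Ab}(\varepsilon+\delta)$ hold.

**(b)** If $\mathrm{Ab}(\varepsilon)$ holds, then for every adversary $A$, prior and test,

$$
\mathbb E^{\rm re}_A\,\varphi\le\sup_S\operatorname{score}(S)+\varepsilon. \tag{2}
$$

Hence the protocol is $\varepsilon'$-secure for every $\varepsilon'>\varepsilon$. It is $\varepsilon$-secure if the suprema are attained.

**Proof.** First consider $A=\bot$. Since $p(0)=0$, every $S\ne\bot$ has score 0, while $\bot$ has score $\mathbb E^{\rm id}_\bot\varphi(s,a,\lambda)$. So for this adversary, requiring either (1) or (2) for all priors and tests says exactly that $\delta\le\varepsilon$.

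**(a) One speedup.** For each cost value $k$, let

$$
q(k)=\min\{c: k\le p(c)\}.
$$

Then $q(k)\le k\le p(q(k))$, and $q(k)=0$ exactly when $k=0$. We therefore get a speedup by charging every machine for $Z$ other than $\Lambda$ the cost $q(k)$ in place of $k$, and leaving all other costs alone. This does not change the payoff of $\Lambda$ or of $\bot$.

Take a game in which $B\in\{\Lambda,\bot\}$ is a robust best response. Our speedup gives

$$
\mathbb E^{\rm id}_S\,u(s,a,q(k))\le U^{\rm id}(B) \tag{3}
$$

for every $S\ne\Lambda$. The inequality also holds for $S=\Lambda$. Indeed, $(\Lambda^\sharp)^\flat$ has the same actions and original costs as $\Lambda$, but it is a different machine, since it writes its nonempty view on its own tape.

Given any $A$, apply security to the test $\varphi(s,a,v)=u(s,a,C(A,v))$. The resulting simulator $S$ satisfies

$$
\begin{aligned}
U^{\rm re}(A)-\varepsilon
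&\le \mathbb E^{\rm id}_S\big[u(s,a,C(A,w))\,\mathbf 1\{k\le p(C(A,w))\}\big]\\
&\le \mathbb E^{\rm id}_S\,u(s,a,q(k))\\
&\le U^{\rm id}(B).
\end{aligned}
$$

The middle inequality holds pointwise. If the indicator is 1, then $q(k)\le C(A,w)$, and $u$ is nonincreasing in cost. If it is 0, we use $u\ge0$.

Finally, $U^{\rm id}(\Lambda)=U^{\rm re}(M)$, because both executions compute $f$ at cost $c_0$. Also, $U^{\rm id}(\bot)\le U^{\rm re}(\bot)+\delta$ by the definition of $\delta$. These give $\mathrm H(\varepsilon)$ and $\mathrm{Ab}(\varepsilon+\delta)$.

**(b) One game.** Fix a prior, an adversary $A\ne\bot$ and a test $\varphi$, and put $d=\sup_S\operatorname{score}(S)$. Let $g(s,a)\in[0,1]$ be any function with $\mathbb E^{\rm id}_\bot\,g\ge d$. Define

$$
\begin{aligned}
u(s,a\oplus v,c)&=\varphi(s,a,v)\,\mathbf 1\{c\le C(A,v)\},\\
u(s,a,c)&=g(s,a)\,\mathbf 1\{c=0\}\qquad\text{if $a_j$ is not a pair.}
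\end{aligned}
$$

Both lines lie in $[0,1]$ and are nonincreasing in $c$, so they define a game.

Consider the ideal execution under any speedup. The machine $\bot$ earns $\mathbb E^{\rm id}_\bot\,g\ge d$. Any other machine $S$ has sped-up cost $c>0$. It is therefore paid only on runs with a profile $a\oplus v$ and $c\le C(A,v)$. On such a run its original cost satisfies

$$
k\le p(c)\le p(C(A,v)),
$$

and $S^\flat$ produces the profile $a$ and own output $v$ at cost $k$. So $S$ earns at most $\operatorname{score}(S^\flat)\le d$. Thus $\bot$ is a robust best response.

In the real execution, $A^\sharp$ earns $\mathbb E^{\rm re}_A\,\varphi$ and $\bot$ earns $\mathbb E^{\rm re}_\bot\,g$. The abort clause gives

$$
\mathbb E^{\rm re}_A\,\varphi\le \mathbb E^{\rm re}_\bot\,g+\varepsilon. \tag{4}
$$

*Make $g$ constant.* With $g\equiv d$, inequality (4) is (2) for $A\ne\bot$.

*Make $\varphi$ constant.* Given any prior and any $g$, take $\varphi\equiv\mathbb E^{\rm id}_\bot\,g$ and any $A\ne\bot$. No score exceeds this constant, so (4) applies and reads $\mathbb E^{\rm id}_\bot\,g\le\mathbb E^{\rm re}_\bot\,g+\varepsilon$. Hence $\delta\le\varepsilon$, which is (2) for the adversary $\bot$. ∎

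### Consequences

**The equivalence.** Part (b) gives (II). Part (a) gives strong universal implementation with error $\varepsilon+\delta\le2\varepsilon$. In particular, security with negligible error is equivalent to strong universal implementation with negligible error, with the same precision $p$. For the converse direction, take $\varepsilon'(n)=\varepsilon(n)+2^{-n}$.

**The abort clause implies the honest clause.** By (b) and then (a), $\mathrm{Ab}(\varepsilon)$ implies $\mathrm H(\varepsilon')$ for every $\varepsilon'>\varepsilon$. Letting $\varepsilon'$ decrease to $\varepsilon$ gives $\mathrm H(\varepsilon)$.

**Output invariance in (a).** Halpern and Pass state this direction separately without output invariance [HP08, Theorem B.2]. We used it only to cover $S=\Lambda$. It is unnecessary if views of machines other than $\bot$ are encoded by nonempty strings, as in their format $t;h;r$ with its separators. In that case, for $A\ne\bot$, set the test to 0 at $v=\lambda$. The real expectation is unchanged. Now $\Lambda$ has score 0 against every adversary, so it can be replaced by $\bot$ as simulator.

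## 4. The changes to the printed statement are necessary

This section is not used in the proof. In both propositions, $m=2$, $\mathcal Z=\{\{1\}\}$ and $n\ge1$.

**Proposition 2 (the factor 2 is optimal).** For every dyadic rational $\varepsilon\in(0,\tfrac12]$, there is an $\varepsilon$-secure protocol satisfying all the hypotheses for which $\mathrm{Ab}(\eta)$ fails for every $\eta<2\varepsilon$.

**Proof.** Let every machine other than $\bot$ cost 1, and let $p(c)=c$. All the hypotheses hold. Let $f(\vec x)=(0^n,b^n)$, where $b$ is a fair coin.

In the protocol, player 1 sends the message 0 to player 2 and outputs $0^n$. Player 2 sends nothing. After the first round it outputs $b^n$, where

$$
\Pr[b=1]=
\begin{cases}
\tfrac12-\varepsilon&\text{if it received nothing,}\\
\tfrac12&\text{if it received 0,}\\
\tfrac12+\varepsilon&\text{otherwise.}
\end{cases}
$$

This protocol computes $f$, and $\delta=\varepsilon$.

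An adversary $A\ne\bot$ hears nothing from player 2. A simulator can therefore run it internally, copy its action and output its view, at cost $1=p(1)$. This reproduces the law of $(s,a_1,v)$ exactly. Given these values, the real and ideal laws of $b$ are within total variation distance $\varepsilon$. So the protocol is $\varepsilon$-secure.

Now pay player 1 utility 1 if $a_2=1^n$, and 0 otherwise. In the ideal execution every machine earns $\tfrac12$ under every speedup, so $\bot$ is a robust best response. In the real execution $\bot$ earns $\tfrac12-\varepsilon$, while sending the message 1 earns $\tfrac12+\varepsilon$. ∎

The gap in [HP08] is at the end of the proof of Theorem B.2, where the argument for honest play is reused for $\bot$. That argument needs the real and ideal payoffs of the recommended machine to be equal. For $\bot$, they can differ by $\delta$.

**Proposition 3 (the tacit conditions on $p$ are needed).** Theorem 1(a) is false without the condition $k\le p(k)$. Statement (II) is false without monotonicity of $p$.

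**Proof.** Let $f(\vec x)=(0^n,x_1)$. In the protocol, player 1 sends $x_1$ to player 2 and outputs $0^n$. Player 2 outputs the string received in the first round, or $0^n$ if it is missing or malformed.

Here $\delta=0$. Apart from cost, every $A\ne\bot$ has a perfect simulator. It runs $A$ internally, gives $\mathcal F$ the string that player 2 would output, copies the action of $A$, and outputs the view of $A$.

Say that a run *lies* if its first-round message carries a nonempty bit string that is not a prefix of the input read. Charge player 1 the cost $\alpha$ for a lie addressed to player 2, the cost $\beta$ for a lie addressed to $\mathcal F$, and 1 otherwise. Other coalitions are charged 1, and $\bot$ always costs 0. These costs are acceptable. They are output-invariant because they depend only on what is read and sent.

*Dropping $k\le p(k)$.* Take $(\alpha,\beta)=(2,1)$ and $p(c)=\min(c,1)$. The simulators cost 1, so the protocol is 0-secure. No speedup exists, since $2\le p(c)$ is impossible. Hence $\bot$ is vacuously a robust best response, even in the game that pays 1 for a nonempty action and 0 otherwise. So $\mathrm{Ab}(\eta)$ fails for all $\eta<1$.

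*Dropping monotonicity.* Take $(\alpha,\beta)=(2,3)$, $p(1)=3$, and $p(c)=c$ for $c\ne1$. Charging 1 to every machine except $\bot$ is a speedup, and it leaves the payoffs of $\Lambda$ and $\bot$ unchanged. Under it, each perfect simulator earns at least the real payoff of its adversary. Together with $\delta=0$, this gives $\mathrm H(0)$ and $\mathrm{Ab}(0)$.

Now fix $x_1=0^n$, and let $A$ deterministically send $1^n$ to player 2, at cost 2. Use the test that accepts exactly when $a_2=1^n$ and the view is the real view of $A$. The real execution always passes. An ideal run that passes must lie to $\mathcal F$, at cost $3>p(2)$. So every score is 0, and security fails for every error below 1. ∎
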